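\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}

\title[The mixed packing problem]{The mixed packing problem for real projective space and the Clifford torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mixed packing problem of Barraud and Cornea asks which collections of symplectic balls can be embedded disjointly in a symplectic manifold so that some of them meet a given Lagrangian exactly in their real parts and the others miss it. We solve this problem for $(\CP^n,\RP^n)$ for all $n\geq 3$, and for the Clifford torus in $\CP^n$ for all $n\geq 5$, with any number of balls of any sizes. For the Clifford torus with $n=3,4$ we solve it when the balls missing the torus have capacity less than $1/2$. In every case the only obstructions are the volume and explicit linear inequalities involving at most two balls. In particular, we compute all relative packing numbers of both Lagrangians for every $n\geq 3$.
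\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ball packings are a basic test of where symplectic rigidity ends. In $\CP^2$, the work of Gromov \cite{Gromov}, McDuff and Polterovich \cite{MP} and Biran \cite{Biran97} shows that they are governed by the volume and by infinitely many exceptional curves. In higher dimensions, Buse and Hind \cite{BH} proved that only the volume matters for sufficiently many equal balls. Siegel and Yao \cite{SY} conjectured that, for packings of a ball of dimension at least six, the volume and Gromov's two-ball inequality are the only obstructions. A proof is given in the recent preprint \cite{OAI}.

Barraud and Cornea \cite{BaC} added a Lagrangian submanifold $L$ to the problem. Each ball must now either meet $L$ exactly in its real part or avoid $L$. Holomorphic discs then give new obstructions, found by Biran \cite{Biran01} and by Biran and Cornea \cite{BC07,BC09}. The two standard examples are $\RP^n$ and the Clifford torus in $\CP^n$. Biran and Cornea \cite{BC07} asked whether the obstructions disappear for many balls, and why the relative and absolute problems agree for some Lagrangians and not for others.

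The sharp constructions that we know of for these examples concern dimension four or a single ball. Schlenk \cite{SchlenkHand} found optimal relative packings of $(\CP^2,\RP^2)$ by at most six equal balls. Rieser \cite{Rieser} developed relative and real blow-ups and used them to treat any number of equal balls. Borman, Li and Wu \cite{BLW} treated packings of the complement of $\RP^2$. Buhovsky \cite{Buh} showed that the bound of Biran and Cornea for one ball on the Clifford torus in $\CP^2$ is attained. Rieser's method rests on four-dimensional inflation and on a global anti-symplectic involution, so it reaches neither higher dimensions nor the Clifford torus.

In this paper we show that in higher dimensions the obstructions coming from lines and discs through at most two points are, together with the volume, a complete list for both examples.

\subsection{Setting and Notation}

Throughout, $m=n-1$ and $\ee(t)=e^{2\pi i t}$. On $\C^k$ we write $\zeta_j=\sqrt{p_j/\pi}\,\ee(\theta_j)$ and
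\[
\lambda=\sum p_j\,d\theta_j,\qquad \omega_0=d\lambda,\qquad s=\sum p_j .
\]
For $\Delta\subset\R^k_{\geq0}$ we put $X_\Delta=\{\zeta : p(\zeta)\in\Delta\}$. Functions on $\Delta$ are also regarded as functions on $X_\Delta$. We call $\Delta$ \emph{downward closed} if lowering a coordinate of a point of $\Delta$, within $\R^k_{\geq 0}$, gives a point of $\Delta$. The closed ball of \emph{capacity} $R$ is $B^{2k}(R)=\{s\leq R\}$.

We regard $\CP^n$ as the quotient of $\{\pi|z|^2=1\}\subset\C^{n+1}$, so that a line has area $1$. The Clifford torus is $\T^n=\{|z_0|=\dots=|z_n|\}$.

\begin{defn}
Let $L\subset (M^{2n},\omega)$ be Lagrangian. A symplectic embedding $\psi:B^{2n}(R)\to M$ is a \emph{relative ball} if $\psi^{-1}(L)=B^{2n}(R)\cap\R^n$, and an \emph{absolute ball} if $\psi^{-1}(L)=\emptyset$. As usual, $\psi$ is required to extend to a slightly larger ball with the same property. A \emph{mixed packing of type} $(a_1,\dots,a_k;b_1,\dots,b_l)$ consists of relative balls of capacities $a_i$ and absolute balls of capacities $b_j$, all pairwise disjoint. Either list may be empty. We write $R_1,\dots,R_{k+l}$ for the two lists together.

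The \emph{relative packing number} $p_{L,k}$ is the supremum of the fraction of the volume of $M$ covered by $k$ disjoint relative balls of equal capacity.
\end{defn}

\subsection{Nested Discs}\label{sec:discs}

We shall use some standard two-dimensional constructions; compare \cite{Traynor,SchlenkBook,LMS}.

\begin{lem}\label{lem:discs}
Let $D_1^t,\dots,D_N^t$, $t\in[0,1]$, be smooth families of smooth closed discs in a planar domain, each contained in the interior of the next, with areas independent of $t$. Then the flow of some compactly supported Hamiltonian takes $D_k^0$ to $D_k^t$ for all $k$. The Hamiltonian can be chosen to depend smoothly on additional parameters. If the domain and the discs are invariant under a reflection, it can be chosen odd under that reflection.
\end{lem}

\begin{proof}
Contracting the velocity of $\partial D^t_k$ with the area form gives a one-form on that circle. It is exact because the enclosed area is constant. Extend its primitive of mean zero to a thin collar and cut it off. In the symmetric case, take the odd part.
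\end{proof}

Fix a large integer $N$ and numbers $1/N\gg\eps_1>\dots>\eps_N>0$. A \emph{chain} $I$ is a sequence of closed intervals $I_1\subset\dots\subset I_N$ with $|I_k|=k/N$. Chains form a convex set. In the $(p,\theta)$-plane, let $\mathcal R_k(I)$ be the rectangle $I_k\times[-\frac12,\frac12]$, with each side moved inwards by $\eps_k$ and the corners slightly and symmetrically rounded. These discs are strictly nested, and their areas do not depend on $I$. Let $D_k\subset\C$ be the round disc about $0$ with the same area as $\mathcal R_k(I)$.

We identify $\{p>0,\ |\theta|<\frac12\}$ with the slit plane $\C\setminus\R_{\leq0}$. For the chain $I_k=[0,k/N]$, the discs $D_k$ can be deformed into the discs $\mathcal R_k(I)$ inside the interior of $B^2(1)$, through nested conjugation invariant discs of constant areas. Following this deformation by a straight line in the space of chains and applying Lemma \ref{lem:discs}, we obtain the following.
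\begin{enumerate}
\item[(D1)] For each chain $I$ with $I_N=[0,1]$ there is a Hamiltonian $G^I_t$ whose time-one map takes each $D_k$ to $\mathcal R_k(I)$. It is compactly supported in the interior of $B^2(1)$, odd under conjugation, and smooth in $I$.
\item[(D2)] For all $R,\eps>0$ there is an area preserving embedding of $B^2(R)$ into the slit plane which commutes with conjugation and increases $p$ by at most $\eps$. We call it a \emph{slit embedding}.
\end{enumerate}

\subsection{Main Results}

The conditions for a packing without a Lagrangian are
\begin{equation}\label{eq:abs}
\sum_i R_i^n<1,\qquad R_i+R_j<1\quad\text{for } i\neq j .
\end{equation}

\begin{thm}[Real projective space]\label{thm:RP}
Let $n\geq3$. The pair $(\CP^n,\RP^n)$ has a mixed packing of type $(a_1,\dots,a_k;b_1,\dots,b_l)$ if and only if \eqref{eq:abs} holds and $b_j<\frac12$ for all $j$.
\end{thm}

\begin{thm}[Clifford torus]\label{thm:T}
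Let $n\geq3$. If $n$ is $3$ or $4$, assume that $b_j<\frac12$ for all $j$. The pair $(\CP^n,\T^n)$ has a mixed packing of type $(a_1,\dots,a_k;b_1,\dots,b_l)$ if and only if \eqref{eq:abs} holds and, for all $i$ and $j$,
\begin{equation}\label{eq:T}
a_i<\frac{2}{n+1},\qquad b_j<\frac{n}{n+1},\qquad \frac{a_i}{2}+b_j<\frac{n}{n+1}.
\end{equation}
\end{thm}

The extra hypothesis in Theorem \ref{thm:T} is vacuous when $l=0$. Thus the relative packing problem is solved for both Lagrangians for every $n\geq 3$. For equal balls we obtain the following.

\begin{cor}\label{cor:numbers}
For $n\geq3$ we have $p_{\RP^n,1}=1$ and
\[
p_{\RP^n,k}=\min\Big\{1,\frac{k}{2^n}\Big\}\ \ (k\geq2),\qquad
p_{\T^n,k}=\min\Big\{1,k\Big(\frac{2}{n+1}\Big)^n\Big\}\ \ (k\geq1).
\]
\end{cor}

So Rieser's equality between the relative and absolute packing numbers of $\RP^2$ holds for $\RP^n$ in every dimension. For the Clifford torus, the whole difference between the two problems is the bound on a single ball. The method also gives information in dimension four.

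\begin{thm}\label{thm:four}
Let $L\subset\CP^2$ be $\RP^2$ or $\T^2$. If all $R_i<\frac13$ and $\sum R_i^2<1$, then $(\CP^2,L)$ has a mixed packing of the given type. In particular, $p_{\T^2,k}=1$ for all $k\geq9$.
\end{thm}

The threshold $9$ is optimal, since eight equal balls cannot fill $\CP^2$ \cite{MP}.

\begin{rem}
We do not settle mixed packings of $\T^3$ and $\T^4$ which contain an absolute ball of capacity at least $\frac12$. The inequalities \eqref{eq:abs} and \eqref{eq:T} remain necessary there. Nor do we settle the general mixed problem in $\CP^2$.
\end{rem}

The proofs have two parts. In Section \ref{sec:model} we pack certain model pairs, fibred over a surface with a handle, up to their volume. In Section \ref{sec:construct} we fill $(\CP^n,L)$ by such models. For the Clifford torus we use quadrics which are real for the birational involution $z_j\mapsto1/\bar z_j$, and then a branched double cover, which creates a handle away from the Lagrangian.

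Several ideas come from earlier work. The use of a handle to gain flexibility is due to Polterovich and Guth \cite{Guth}. Edtmair \cite{Edtmair} relates full fillings to factorizations in Hamiltonian groups. Filling a manifold by a bundle over a submanifold goes back to Biran \cite{Biran01} and Opshtein \cite{Opshtein}, and we do this by parallel transport in a degeneration, as in \cite{HK}. Forgetting the Lagrangian in Theorem \ref{thm:RP} recovers the theorem of \cite{OAI} for the target $\CP^n$. That theorem is not used here. We know it only through its statement, and we claim no priority for those parts of our argument which make sense without a Lagrangian.

\section{Packing a Model with a Handle}\label{sec:model}

\begin{defn}
A \emph{model} consists of the following data.
\begin{enumerate}
\item A bounded, convex, downward closed, relatively open set $\Delta\subset\R^m_{\geq0}$. We put $F=X_\Delta$.
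\item A compact connected oriented surface $\Sigma$ with boundary, and a neatly embedded compact one-manifold $\Gamma\subset\Sigma$.
\item One-forms $\beta_p$ on $\Sigma$, smooth in $p\in\Delta$, with $d\beta_p>0$ and $\beta_p|_{T\Gamma}=0$.
\item For each component $\gamma$ of $\Gamma$, a Lagrangian submanifold $L_\gamma\subset F$ which is closed as a subset.
\end{enumerate}
We regard $\beta$ as a one-form on $\Sigma\times F$, and associate to these data the pair
\[
(\Sigma\times F,\ \omega_0+d\beta),\qquad \Lambda=\bigcup_\gamma\gamma\times L_\gamma .
\]
Its \emph{area function} is $A(p)=\int_\Sigma d\beta_p$. The model is \emph{standard up to} $a$ if some $L_\gamma$ coincides with $\R^m$ near $B^{2m}(a)\subset F$.

A \emph{handle} is a simple closed curve $\delta$ in the interior of $\Sigma$ such that $\Sigma\setminus(\Gamma\cup\delta)$ is connected and one of the following holds:
\begin{enumerate}
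\item[(a)] $\delta\cap\Gamma=\emptyset$;
\item[(b)] $\delta$ meets $\Gamma$ transversally in one point, and $L_\gamma=F\cap\R^m$ for all $\gamma$.
\end{enumerate}
\end{defn}

The form $\omega_0+d\beta$ is symplectic by formula \eqref{eq:curv} below, and $\Lambda$ is Lagrangian. The goal of this section is the following proposition.

\begin{prop}\label{prop:core}
Consider a model with a handle, and suppose that $A\geq A_0>0$ for a continuous concave function $A_0$ on $\Delta$. Suppose that $B^{2m}(R_i)\subset F$ for all $i$, that the model is standard up to each $a_i$, and that
\[
\sum R_i^n<n!\int_\Delta A_0\,dp .
\]
Then the interior of the model has a mixed packing of type $(a_1,\dots,a_k;b_1,\dots,b_l)$.
\end{prop}

Over the point $p$, a ball of capacity $R$ needs base area $(R-s)_+$, and $\int (R-s)_+\,dp=R^n/n!$. So the hypothesis says that there is enough area on average. The handle will let us move area from one value of $p$ to another.

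\subsection{Rearrangement}

Call a polytope $P\subset\R^m_{\geq0}$ \emph{positive} if it is cut out of the orthant by finitely many inequalities $\langle v,p\rangle\leq1$, where all entries of each $v$ are positive. Write $P^\circ$ for the subset where these inequalities are strict. Let $\mathcal G$ be the group of time-one maps of Hamiltonians which are compactly supported in $X_{P^\circ}$ and vanish on $\R^m$.

\begin{lem}\label{lem:compare}
Let $H$ be a continuous concave function on a positive polytope $P$. Suppose that $\int_PH>0$ and that $H>0$ at all vertices other than $0$. Then there are a smooth function $K$ on $P$ and $g\in\mathcal G$ with
\[
K\circ g<K+H\quad\text{on } X_P .
\]
\end{lem}

To prove this we introduce rearrangement operators. Fix $j$, write $p=(p_j,p')$, and let $[0,\ell(p')]$ be the slice of $P$ over $p'$. For a continuous concave function $\phi$ on $P$, let $T_j\phi$ be the function whose restriction to each slice is the decreasing rearrangement of the restriction of $\phi$.

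The region under the graph of $T_j\phi$ is obtained from that of $\phi$ by sliding each segment parallel to the $p_j$-axis until it starts at $p_j=0$. The length of these segments is concave and upper semicontinuous. So $T_j\phi$ is concave and upper semicontinuous, and hence continuous because $P$ is a polytope \cite[Theorem 10.2]{Rock}. The operator $T_j$ preserves the integral, the maximum and the minimum. It is monotone and commutes with adding constants, so it is $1$-Lipschitz for the uniform norm.

\begin{lem}\label{lem:realize}
For each $\eps>0$ there is $\psi\in\mathcal G$ with $\phi\circ\psi\geq T_j\phi-\eps$ on $X_P$.
\end{lem}

\begin{proof}
After a small perturbation we may assume that $\phi$ is strictly concave in $p_j$. For $\ell(p')>0$, let $I(p')$ be the chain for which $\ell(p')I_k(p')$ is the superlevel set of $\phi(\cdot,p')$ of length $k\ell(p')/N$. It depends continuously on $p'$.

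Fix a small $\eta>0$. On $\{\ell\geq\eta/2\}$, approximate $I$ uniformly by a smooth family of chains $\tilde I$ with $\tilde I_N=[0,1]$, and approximate $\ell$ by a smooth function $\tilde\ell<\ell$. Let $\psi$ be the time-one map of
\[
\chi(p')\,\tilde\ell(p')\,G_t^{\tilde I(p')}\Big(\zeta_j\big/\sqrt{\tilde\ell(p')}\Big),
\]
where $G$ is given by (D1), and $\chi$ is a cutoff supported in $\{\ell>\eta/2\}$ and equal to $1$ on $\{\ell\geq\eta\}$. Then $\psi\in\mathcal G$, and $\psi$ preserves $p'$.

Consider a point with $\ell\geq\eta$ and $\zeta_j/\sqrt{\tilde\ell}\in D_k\setminus D_{k-1}$, where $D_0=\emptyset$. Its coordinate $p_j$ is close to $k\ell/N$. The coordinate $p_j$ of its image is close to the interval $\ell I_k$, on which $\phi\geq (T_j\phi)(k\ell/N,p')$. At every other point $p_j$ is close to $\ell$, so $T_j\phi$ is close to the minimum of $\phi$ on the slice. By uniform continuity, the inequality holds when $N$ is large, $\eta$ is small and the approximations are close.
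\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Let $T=T_m\cdots T_1$ and $0<\eta<1$. The map $K\mapsto T((1-\eta)K+H)$ is a contraction of the space of continuous concave functions on $P$. Let $K$ be its fixed point. Then $\eta\|K\|\leq\|H\|$, and the mean value of $\eta K$ is the mean value $\bar H>0$ of $H$. Each $T_j$ moves a maximum point to $\{p_j=0\}$ without changing its other coordinates, so $K(0)=\max K$.

We claim that $\min K>0$ for small $\eta$. The minimum of $K$ equals that of the concave function $(1-\eta)K+H$, which is attained at a vertex $v$. If $v\neq0$, then
\[
\min K\geq(1-\eta)\min K+H(v),
\]
so $\eta\min K\geq H(v)>0$. If $v=0$, then $\min K=(1-\eta)\max K+H(0)$. Hence $\max K-\min K\leq2\|H\|$, and $\eta\min K\geq\bar H-2\eta\|H\|>0$ for small $\eta$. This proves the claim.

Applying Lemma \ref{lem:realize} $m$ times, we find $\psi\in\mathcal G$ with
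\[
((1-\eta)K+H)\circ\psi>K-\eta\min K .
\]
Then $g=\psi^{-1}$ satisfies $K\circ g<K+H$. This inequality survives when $K$ is replaced by a close smooth approximation.
\end{proof}

\subsection{Balls over Discs}

\begin{lem}\label{lem:ball}
Let $D$ be a closed disc. Let $\beta_p$ be a smooth family of one-forms on $D$, defined for $p$ near $\{s\leq R\}$, with $d\beta_p>0$ and $\int_Dd\beta_p>R-s$. Then $B^{2n}(R)$ embeds symplectically into $(\operatorname{int}D\times\C^m,\omega_0+d\beta)$, with image over $B^{2m}(R)$.

Suppose in addition that an arc $\gamma$ with $\beta_p|_{T\gamma}=0$ cuts $D$ into two parts, each of $d\beta_p$-area greater than $(R-s)/2$. Then the embedding can be chosen relative to $\gamma\times\R^m$.
\end{lem}

\begin{proof}
The area inequalities persist when $R$ is slightly increased. By Moser's argument with parameters, there is a smooth family of area preserving embeddings
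\[
\iota_p:B^2(R+\eps-s)\to(\operatorname{int}D,d\beta_p),\qquad s\leq R+\eps/2 .
\]
In the second case we may arrange that $\iota_p^{-1}(\gamma)$ is the real diameter. The pullback of $\beta$ under $(w,p)\mapsto(\iota_p(w),p)$ has the form
\[
\lambda_{\C}+df+\sum_j t_j\,dp_j ,
\]
where $\lambda_\C$ is the standard primitive in the variable $w$, and $f,t_j$ are functions of $(w,p)$. Define
\[
\Psi(w,\zeta)=\big(\iota_p(w),\ \ee(t_1)\zeta_1,\dots,\ee(t_m)\zeta_m\big).
\]
Then $\Psi^*(\lambda+\beta)=\lambda+\lambda_\C+d(f+\sum p_jt_j)$, so $\Psi$ is a symplectic embedding.

In the second case, both $\lambda_\C$ and the pullback of $\beta$ restrict to zero on $\{w\in\R\}$. Hence $f$ depends only on $p$ there, and we can normalize it to be zero. Then $t_j=0$ for real $w$, and $\Psi^{-1}(\gamma\times\R^m)$ is the real part of the ball.
\end{proof}

\subsection{Proof of Proposition \ref{prop:core}}

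Consider one-forms on $\Sigma\times F$ which are locally of the form $\Theta=f_1\,d\xi+f_2\,dy$, where $(\xi,y)$ are coordinates on $\Sigma$ and $f_1,f_2$ are functions on $\Sigma\times F$. We have
\begin{equation}\label{eq:curv}
(\omega_0+d\Theta)^n=n\,\big(\partial_\xi f_2-\partial_yf_1\pm\{f_1,f_2\}\big)\,d\xi\wedge dy\wedge\omega_0^m ,
\end{equation}
where $\{\cdot,\cdot\}$ is the Poisson bracket of $F$. We call $\Theta$ \emph{toric} if it depends on $\zeta$ only through $p$. The bracket then vanishes.

We use the following form of Moser's argument. Let $\Theta_t$ be a path of such forms which is constant near $\partial\Sigma$, restricts to zero on $\Lambda$, and is toric outside a fixed compact subset of $F$. Suppose that all $\omega_0+d\Theta_t$ are symplectic. The Moser vector field, which is dual to $-\dot\Theta_t$, vanishes near $\partial\Sigma$ and is tangent to $\Lambda$. Where $\Theta_t$ is toric, $p_j$ generates $\partial_{\theta_j}$ and $\dot\Theta_t(\partial_{\theta_j})=0$, so the field preserves $p$. It is therefore complete. Hence the forms $\omega_0+d\Theta_t$ are related by diffeomorphisms preserving $\Lambda$.

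\medskip
\noindent\emph{Step 1: choice of data.}
Choose a positive polytope $P\subset\Delta$ such that $P^\circ$ contains all the simplices $\{s\leq R_i\}$ and $n!\int_PA_0>\sum R_i^n$. To do so, approximate $\Delta$ from inside by a downward closed polytope and tilt its outer facets slightly. Replace $F$ by $X_{P^\circ}$.

Lemma \ref{lem:compare} applies to $H=A_0-\sum(R_i-s)_+$. Since its conclusion is a strict inequality on a compact set, there are smooth functions $0<A_1<A_0$ and $h_i>(R_i-s)_+$ on $P$ such that, with $h=\sum h_i$,
\begin{equation}\label{eq:key}
A_1-h+K-K\circ g>0 .
\end{equation}

Let $U=[-2,2]\times\R/\Z$ be a thin collar of the handle $\delta$, with positively oriented coordinates $(\xi,y)$, such that $U\cap\Gamma$ is empty or equal to $\{y=0\}$. Let $\chi(\xi)$ be a nondecreasing function which is $0$ near $\xi\leq0$ and $1$ near $\xi\geq2$.

Put $Y=\operatorname{int}\Sigma\setminus U$. Since $Y\setminus\Gamma$ is connected, $H^2_c(Y,Y\cap\Gamma;\R)=\R$. This gives the following fact, smoothly in parameters.
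\begin{enumerate}
\item[($*$)] A compactly supported two-form on $Y$ with integral zero has a compactly supported primitive which restricts to zero on $\Gamma$.
\end{enumerate}

\medskip
\noindent\emph{Step 2: moving the area into the collar.}
Fix $\kappa>0$ with $4\kappa+A_1<A$ on $P$. There is a toric form $\beta^1$ with $d\beta^1_p>0$ which equals $\beta$ near $\partial\Sigma$, restricts to zero on $\Gamma$, and satisfies
\[
\beta^1=(\kappa\xi+\chi(\xi)A_1)\,dy\quad\text{near } U .
\]
Indeed, first choose a toric form $\beta'$ with the last three properties. As $\int_Ud\beta'_p<A(p)$, there are area forms of total area $A(p)$ which agree with $d\beta'_p$ near $U\cup\partial\Sigma$. Now correct $\beta'$ using ($*$). Moser's argument applies to the straight path from $\beta$ to $\beta^1$.

\medskip
\noindent\emph{Step 3: inserting the monodromy $g$.}
Let $g_\xi$, $\xi\in[-2,0]$, be a Hamiltonian isotopy as in the definition of $\mathcal G$, equal to the identity near $-2$ and to $g$ near $0$. Put $\Phi(\xi,y,\zeta)=(\xi,y,g_\xi(\zeta))$. Then $\Phi^*\omega_0=\omega_0+d(G\,d\xi)$, where $G(\xi,\zeta)$ is compactly supported in $(-2,0)\times F$ and vanishes for real $\zeta$.

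The form $G\,d\xi$ restricts to zero on $\Lambda$, in both cases of the definition of a handle. Along the path $\beta^1+tG\,d\xi$, the coefficient in \eqref{eq:curv} is $\kappa$ over $-2\leq \xi\leq 0$, because $f_2=\kappa\xi$ does not depend on $\zeta$. So we may pass to $\beta^2=\beta^1+G\,d\xi$.

\medskip
\noindent\emph{Step 4: moving the area out to the balls.}
Choose disjoint closed discs $O_i\subset Y$, one for each ball. For an absolute ball we take $O_i$ disjoint from $\Gamma$. For a relative ball we take $O_i\cap\Gamma$ to be one arc, lying in a component $\gamma$ for which $L_\gamma$ is standard near $B^{2m}(R_i)$. Let $\varpi_i\geq0$ be a two-form supported in $O_i$ with integral $1$. In the relative case, let it have integral $\frac12$ on each side of the arc.

We define a one-form $\vartheta$ on $\Sigma\times F$. Over $U$ we set
\[
\vartheta=
\begin{cases}
(K\circ g_\xi)\,dy, & -2\leq\xi\leq0,\\
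\big((1-\chi)\,K\circ g+\chi\,(K-h)\big)\,dy, & 0\leq\xi\leq2 .
\end{cases}
\]
This equals $K\,dy$ near $\xi=-2$ and $(K-h)\,dy$ near $\xi=2$. Extend it over $Y$ as a toric form which vanishes near $\partial\Sigma$ and restricts to zero on $\Gamma$. By Stokes' theorem, $\int_Yd\vartheta_p=h(p)$. So by ($*$) we can arrange that $d\vartheta_p=\sum h_i(p)\varpi_i$ on $Y$.

The forms $\omega_0+d(\beta^2+t\vartheta)$, $t\in[0,1]$, are symplectic, as we check in three regions.
\begin{itemize}
\item Over $Y$ the primitive is toric, and its differential along $\Sigma$ is $d\beta^1_p+t\sum h_i\varpi_i>0$.
\item Over $-2\leq\xi\leq0$ the form is $\Phi^*\big(\omega_0+d((\kappa\xi+tK)\,dy)\big)$.
\item Over $0\leq\xi\leq2$ the coefficient in \eqref{eq:curv} is
\[
\kappa+\chi'\cdot\big((1-t)A_1+t(A_1-h+K-K\circ g)\big),
\]
which is positive by \eqref{eq:key}.
\end{itemize}
Since $\vartheta$ restricts to zero on $\Lambda$ and is toric outside the support of the isotopy $g_\xi$, Moser's argument applies once more.

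For $t=1$ the primitive is toric over $O_i$, and $O_i$ has area greater than $h_i(p)$. In the relative case, each half has area greater than $h_i(p)/2$. Lemma \ref{lem:ball} now provides the balls. \qed

\section{Constructing Models in Projective Space}\label{sec:construct}

Put $M_0=\CP^n$, and for $\frac12\leq\mu<1$ put
\[
M_\mu=\{\pi|z_n|^2<1-\mu\}\subset\CP^n .
\]
The complement of $M_\mu$ is a standard closed ball of capacity $\mu$. It is a relative ball for $\RP^n$. It is an absolute ball for $\T^n$ if $\mu<n/(n+1)$. We say that $(M_\mu,L)$ \emph{contains} a model if the model embeds symplectically into $M_\mu$ and the preimage of $L$ is $\Lambda$.

\begin{prop}\label{prop:models}
Let $\mu\in\{0\}\cup[\frac12,1)$, $R<\min\{\frac12,1-\mu\}$ and $V<1-\mu^n$. In each of the following cases, $(M_\mu,L)$ contains a model with a handle such that $B^{2m}(R)\subset F$, and such that $A\geq A_0>0$ for a continuous concave function with $n!\int_\Delta A_0>V$.
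\begin{enumerate}
\item $L=\RP^n$ with $n\geq4$; or $L\in\{\RP^3,\T^3\}$ and $\mu=0$.
\item $L=\T^n$, with $n\geq5$, or with $n=4$ and $\mu=0$. Here we are also given $a>0$ with $a<\frac2{n+1}$ and $\frac a2+\mu<\frac n{n+1}$, and the model is standard up to $a$.
\item $L=\RP^3$ and $\mu\geq\frac12$.
\end{enumerate}
In cases (1) and (3), $L_\gamma=F\cap\R^m$ for all $\gamma$.
\end{prop}

We treat the three cases in turn.

\subsection{Degeneration to an Elliptic Curve}\label{sec:degen}

Let $S^7=\{\pi|u|^2=1\}\subset\C^4$, with contact form $\alpha=\lambda|_{S^7}$. Let $L^3$ denote $\RP^3$ or $\T^3$, according to whether $L$ is $\RP^n$ or $\T^n$. Correspondingly, let
\[
\mathcal S=S^7\cap\R^4\qquad\text{or}\qquad
\mathcal S=\{u\in S^7:|u_0|=\dots=|u_3|,\ u_0u_1u_2u_3>0\}.
\]
Then $\mathcal S$ is Legendrian and covers $L^3$. The deck group consists of the square roots of unity in the first case and the fourth roots of unity in the second.

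\begin{lem}\label{lem:curve}
There is a pair $Q=(Q_1,Q_2)$ of quadratic forms on $\C^4$, real valued on $\mathcal S$, which cut out transversally an elliptic curve $C\subset\CP^3$ with the following property: $\gamma=C\cap L^3$ is a single circle, contractible in $L^3$ and nonseparating in $C$.
\end{lem}

\begin{proof}
For $\RP^3$ take $Q=(u_2^2-u_0u_1,\ u_3^2-u_0^2+u_1^2)$. The real points lie in the chart $u_0=1$. They form four arcs over $0\leq u_1\leq1$, and these join up into one circle.

For $\T^3$, let $\mathcal V$ be the span of the six monomials $u_iu_j$ with $i<j$. On $\mathcal S$ the monomials $u_0u_1,u_0u_2,u_0u_3$ have the same constant modulus, and the other three monomials are their conjugates. So the forms which are real on $\mathcal S$ make up a real form $\mathcal V_\R$ of $\mathcal V$. The arguments $\varphi_j$ of $u_0u_j$ identify $\T^3$ with the quotient of $(\R/2\pi\Z)^3$ by the translation $(\pi,\pi,\pi)$. The equations
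\[
\cos\varphi_1=2\cos\varphi_3,\qquad \cos\varphi_2=2\cos(\varphi_3-\pi/6)
\]
are given by two elements of $\mathcal V_\R$. Up to the translation, their solutions form four arcs over $\pi/2\leq\varphi_3\leq2\pi/3$. The two values of $\varphi_2$ merge at the left end and the two values of $\varphi_1$ merge at the right end, so we get one circle. It is contractible, since $\varphi_1\neq0$ and $\varphi_2\neq\pi$ on it. It is cut out transversally, since on it $\sin\varphi_1$ and $\sin\varphi_2$ never vanish together, while $\sin\varphi_3$ and $\sin(\varphi_3-\pi/6)$ never vanish.

These properties persist under small perturbations in $\mathcal V_\R^2$. The only base points of $\mathcal V$ are the four coordinate points, and at each of them the differentials of its elements span the cotangent space. By Bertini's theorem, a nonempty Zariski open subset of $\mathcal V^2$ gives smooth complete intersections. It meets $\mathcal V_\R^2$ in a dense set, so we may choose $Q$ in it.

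In both cases $\gamma$ is the fixed set of an anti-holomorphic involution of $C$. In the second case the involution is induced by $u_j\mapsto1/\bar u_j$. Its fixed points off the coordinate planes are those of $\gamma$, and it has no others, because the fixed set has no isolated points. If $\gamma$ separated $C$, the involution would exchange a disc with a one-holed torus. So $\gamma$ does not separate.
\end{proof}

Let $\Sigma$ be $C$ with four small open discs removed, away from $\gamma$. Choose a section $\sigma:\Sigma\to S^7$ of the Hopf bundle with $\sigma(\gamma)\subset\mathcal S$. Such a section exists over $\gamma$ because $\gamma$ is contractible in $L^3$. It extends over $\Sigma$ because the bundle is trivial there and $H^1(\Sigma;\Z)\to H^1(\gamma;\Z)$ is onto.

Put $c=1/(n+1)$ and
\[
\rho=1-2p_1-2p_2-p_3-\dots-p_m,\qquad \Delta=\{\rho>0,\ p_m<1-\mu\},
\]
where we assume $\mu=0$ if $n=3$. Let
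\[
L'=\R^m\qquad\text{or}\qquad L'=\R^2\times\{p_3=\dots=p_m=c\},
\]
according to whether $L$ is $\RP^n$ or $\T^n$. The \emph{elliptic model} is given by $\Gamma=\gamma$, $\beta_p=\rho\,\sigma^*\alpha$ and $L_\gamma=F\cap L'$.

\begin{lem}\label{lem:degen}
Every compact subset of the elliptic model has a neighbourhood which embeds symplectically into $M_\mu$, in such a way that the preimage of $L$ is $\Lambda$.
\end{lem}

\begin{proof}
Write $z=(z',z'')\in\C^4\times\C^{n-3}$, and let $w\in\C^2$. Put $\zeta=(w,z'')\in\C^m$. Let $W$ be the quotient of
\[
\{\pi|z|^2+2\pi|w|^2=1,\ z\neq0\}
\]
by the circle acting with weight $1$ on $z$ and weight $2$ on $w$. It is a K\"ahler manifold. For $0<t\leq\pi/2$, the equation
\begin{equation}\label{eq:family}
\cos t\;Q(z')=\sin t\;w
\end{equation}
cuts out transversally a compact complex submanifold $X_t\subset W$, and $X_{\pi/2}=\CP^n$. Let $X_0=\{Q(z')=0,\ z'\neq0\}$, which is also cut out transversally.

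The $X_t$ form a manifold $\mathcal X$ with a submersion to $[0,\pi/2]$. The pullback to $\mathcal X$ of the K\"ahler form has a one-dimensional kernel, transverse to the fibres. Flowing along it gives symplectic parallel transport. A compact subset of $X_0$ can be transported for a short time, and then up to $t=\pi/2$ because the other fibres are compact. If $n\geq4$, rotation of $z_n$ preserves $\mathcal X$, so its moment map $\pi|z_n|^2$ is conserved by the transport.

We now follow the Lagrangian. For $L=\RP^n$, let $\hat L$ be the real locus of $W$. For $L=\T^n$, let
\[
\hat L=\{[\sqrt{\rho}\,u,\zeta]:u\in\mathcal S,\ \zeta\in L',\ \rho(\zeta)>0\}.
\]
This is Lagrangian, because $\lambda$ restricts to the closed form $c\sum_{j\geq3}d\theta_j$ in this parametrization. Its limit points with $\rho=0$ have $z'=0$ and $w\neq0$, so they lie in no $X_t$. In both cases $\hat L\cap X_{\pi/2}=L$.

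The equation \eqref{eq:family} is holomorphic and is real along the totally real submanifold $\hat L$. So its restriction to $\hat L$ is also transverse. The sets $\hat L\cap X_t$ therefore form an isotropic submanifold of $\mathcal X$ of dimension $n+1$, closed as a subset. An isotropic subspace of that dimension contains the kernel. Hence parallel transport preserves this submanifold and its complement.

Finally, $(x,\zeta)\mapsto[\sqrt\rho\,\sigma(x),\zeta]$ embeds $\Sigma\times F$ into $X_0$. It pulls the symplectic form back to $\omega_0+d(\rho\,\sigma^*\alpha)$. The preimage of $\hat L$ is $\gamma\times L_\gamma$, because the deck group of $\mathcal S\to L^3$, acting with weights $(2,2,1,\dots,1)$, preserves $L'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:models}(1)]
Here $L'=\R^m$. A curve $\delta\subset\Sigma$ which meets $\gamma$ transversally in one point is a handle. We have $\{s\leq R\}\subset\Delta$. Since $C$ has degree four, $A=(4-\eps)\rho$, where $\eps$ is the area of the removed discs. Also
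\[
n!\int_\Delta4\rho\,dp=1-\mu^n .
\]
Take $\eps$ small, shrink $\Delta$ slightly, and apply Lemma \ref{lem:degen}.
\end{proof}

\subsection{A Handle away from the Clifford Torus}

For $L=\T^n$ and $n\geq4$, the Lagrangian $L'$ has circle factors, which the maps of Lemma \ref{lem:compare} need not preserve. We therefore need a handle disjoint from $\Gamma$. We obtain one by halving the fibre and doubling the base.

\begin{proof}[Proof of Proposition \ref{prop:models}(2)]
We work inside the elliptic model, and let $\eps>0$ be small. Put
\[
\rho'=\rho-p_3-m\eps,\qquad \Delta'=\{\rho'>0,\ p_m<1-\mu-\eps\},\qquad F'=X_{\Delta'} .
\]

\medskip
\noindent\emph{Step 1: halving the fibre.}
For $t\in[0,1]$, consider the chain $I^t$ whose interval of length $r=k/N$ has left endpoint $t(c-r/2)$. The discs $\mathcal R_k(I^1)$ are symmetric about the line $p=c$. Take $N$ large. By Lemma \ref{lem:discs}, there is a smooth family of area preserving embeddings $j^t$ of $D_N\supset B^2(1-\eps)$ into the strip $|\theta|<\frac12$, with $j^t(D_k)=\mathcal R_k(I^t)$, such that the preimage of $\{p=c\}$ under $j^1$ is the real diameter.

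The map $j^0$ takes values in the slit plane and increases $p$ by at most $\eps$. Since $a<2c$, every $j^t$ maps $B^2(a)$ into the slit plane, and $p\circ j^t\leq c+p/2+\eps$ there.

Consider the embeddings of $B^{2m}(a)$ given by
\[
E^t(\zeta)=(\zeta_1,\zeta_2,j^t(\zeta_3),\dots,j^t(\zeta_m)).
\]
On their images we have
\[
1-\rho\leq 2a+(m-2)c+m\eps<1,\qquad p_m\leq c+a/2+\eps<1-\mu ,
\]
because $(m+2)c=1$. So they take values in $F$. The preimage of $L'$ under $E^1$ is the real part of the ball, and this remains true on a slightly larger ball.

For $1\leq\tau\leq2$, let $S_\tau$ be the map $(p_3,\theta_3)\mapsto(\tau p_3,\theta_3/\tau)$. The maps $S_\tau\circ E^0$ also send $B^{2m}(a)$ into $F$. Indeed, $2a<1$, and $m\geq4$ when $\mu\neq0$. The formula for $S_2\circ E^0$ defines a symplectic embedding
\[
\iota:F'\to F^+=F\cap\{\operatorname{Re}\zeta_3>0\},\qquad\text{with } \rho\circ\iota\geq\rho' .
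\]
By isotopy extension, there is a compactly supported Hamiltonian isotopy $\psi_t$ of $F$ with $\psi_1\circ E^1=\iota$ near $B^{2m}(a)$. Put $L''=\psi_1(F\cap L')$. Then $\iota^{-1}(L'')$ coincides with $\R^m$ near $B^{2m}(a)$.

\medskip
\noindent\emph{Step 2: replacing $L'$ by $L''$.}
Let $G_t$ generate $\psi_t$, with vector field $v_t$ on $F$. Let $Z$ be the Liouville field of $\sigma^*\alpha$ on $\Sigma$. It is tangent to $\gamma$, because $\sigma^*\alpha$ vanishes on $T\gamma$. On $\Sigma\times F$, the Hamiltonian vector field of $G_t$ is
\[
v_t-\frac{d\rho(v_t)}{\rho}\,Z .
\]
It is tangent to $\gamma\times F$ and projects to $v_t$. Multiply $G_t$ by a cutoff function on $\Sigma$ which is $1$ near $\gamma$ and $0$ near $\partial\Sigma$. The resulting flow takes $\gamma\times L_\gamma$ to $\gamma\times L''$. So we may assume that $L_\gamma=L''$.

\medskip
\noindent\emph{Step 3: doubling the base.}
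The periods of $\sigma^*\alpha$ on the four boundary circles of $\Sigma$ are $k_i-\eta_i$, where the $\eta_i$ are the areas of the removed discs and the $k_i$ are integers with sum $4$. Let $(k_i')=(\frac12,\frac12,\frac32,\frac32)$. As $\gamma$ is nonseparating, there is a closed one-form $\vartheta$ on $\Sigma$ which vanishes near $\gamma$, has all its periods in $\frac12\Z$, and has boundary periods $k_i'-k_i$. After adding an exact form supported near $\partial\Sigma$, we may assume that $\sigma^*\alpha+\vartheta$ is positive along $\partial\Sigma$.

Let $\tilde\Sigma\to\Sigma$ be the double cover on which $\vartheta=d\tau$ for a map $\tau:\tilde\Sigma\to\R/\Z$. The deck transformation adds $\frac12$ to $\tau$. The preimage $\tilde\Gamma$ of $\gamma$ consists of two circles, and we normalize $\tau=0$ on one of them, say $\tilde\gamma$. Let $\tilde\alpha$ be the pullback of $\sigma^*\alpha+\vartheta$. Define a map $\tilde\Sigma\times F^+\to\Sigma\times F$ by the covering on the first factor and by
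\[
\zeta\mapsto\big(\ee(-2\tau)\zeta_1,\ \ee(-2\tau)\zeta_2,\ \ee(-\tau)\zeta_3,\dots,\ee(-\tau)\zeta_m\big)
\]
on the second. It is injective, because the two sheets use opposite half-planes for $\zeta_3$. It pulls $\lambda+\rho\,\sigma^*\alpha$ back to $\lambda+\rho\,\tilde\alpha-d\tau$.

The Liouville flow $\varphi^t$ of $\tilde\alpha$ is defined for $t\leq0$ and preserves $\tilde\Gamma$. The embedding
\[
\tilde\Sigma\times F'\to\tilde\Sigma\times F^+,\qquad
(x,\zeta)\mapsto\big(\varphi^{\log(\rho'(\zeta)/\rho(\iota\zeta))}(x),\ \iota(\zeta)\big)
\]
pulls $\omega_0+d(\rho\,\tilde\alpha)$ back to $\omega_0+d(\rho'\tilde\alpha)$. We have thus embedded a model with base $\tilde\Sigma$, fibre $F'$, one-manifold $\tilde\Gamma$ and $L_{\tilde\gamma}=\iota^{-1}(L'')$. It is standard up to $a$.

The surface $\tilde\Sigma\setminus\tilde\Gamma$ is a double cover of an annulus with four holes, with nontrivial monodromy around each of the four holes. So it is connected and has genus one. A nonseparating curve in it is a handle.

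For small $\eps$ we have $\{s\leq R\}\subset\Delta'$. The area function is $A=2(4-\sum\eta_i)\rho'$, and $n!\int_{\Delta'}A$ tends to $1-\mu^n$ as $\eps$ and the $\eta_i$ tend to zero. Shrink $\Delta'$ slightly and apply Lemma \ref{lem:degen}.
\end{proof}

\subsection{A Large Ball in Dimension Six}

For $n=3$ the quadrics $Q$ involve all the coordinates, so the degeneration does not preserve $M_\mu$. We use a direct construction instead. Put $\nu=1-\mu\leq\frac12$. Write $(u,q_1,q_2)$ for the action coordinates on $\C\times\C^2$, and let
\[
\Pi=\{u\leq\nu,\quad q_1\leq1-2u,\quad q_2\leq1-2u,\quad q_1+q_2\leq1+\nu-3u\}\subset\R^3_{\geq0}.
\]

\begin{lem}\label{lem:shake}
For each $\kappa<1$ there is a symplectic embedding $X_{\kappa\Pi}\to M_\mu$ which commutes with conjugation.
\end{lem}

\begin{proof}
Let $x_j=\pi|z_j|^2$. On the open torus orbit of $\CP^3$ use the action coordinates $(x_3,y_1,y_2)$, where $y_i=x_3+x_i$. They identify the part of $M_\mu$ in this orbit with the subset of $\C^3$ on which
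\[
x_3\in J(y)=\big(\max\{0,y_1+y_2-1\},\ \min\{\nu,y_1,y_2\}\big).
\]
When this interval is nonempty, its length is
\[
|J(y)|=\min\{\nu,\ y_1,\ y_2,\ 1-y_1,\ 1-y_2,\ 1+\nu-y_1-y_2\}.
\]
The unimodular substitution $y_i=q_i+u$ takes the interior of $\Pi$ to $\{0<u<|J(y)|\}$. Both changes of coordinates lift to symplectomorphisms which commute with reversing the angles.

A product of three slit embeddings maps $X_{\kappa\Pi}$ into a compact set lying over the interior of $\Pi$. For $y$ near the projection of this compact set, choose a closed interval $J'(y)\subset J(y)$ of almost the same length, smoothly in $y$. Rescale the deformation from $D_N$ to $\mathcal R_N$ in Section \ref{sec:discs} so that areas are multiplied by $|J'(y)|$, and then translate the rectangle in the $p$-direction until it lies over $J'(y)$. Lemma \ref{lem:discs} gives a Hamiltonian which depends on the first complex coordinate and on $y$, and which is odd under conjugation. Its flow on $\C^3$ preserves $y$, commutes with conjugation, and moves our compact set into $\{x_3\in J(y)\}$.
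\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:models}(3)]
Let $\eps>0$ be small.

\medskip
\noindent\emph{Step 1: the base surface.}
Let $\alpha$ be the restriction of $\lambda$ to $S^3=\{q_1+q_2=1\}$. Its differential descends to an area form of total area $1$ on $\CP^1$. Choose three disjoint conjugation invariant discs $O_1,O_2,O_3\subset\CP^1$ of area $(1-\eps)/3$, centred at real points. Give them action-angle coordinates $(\varrho,\phi)$ in which conjugation is $\phi\mapsto-\phi$. For $i=1,2$ we take $O_i=\{q_i\leq(1-\eps)/3\}$ and $\varrho=q_i$.

Let $B$ be the complement of the three centres. The complement of the discs has area $\eps$, so the area form has a primitive $\alpha_B$ on $B$ which equals $(\varrho-\frac13)\,d\phi$ on each punctured disc. We take $\alpha_B$ odd under conjugation. Then $\alpha-\alpha_B$ is a flat connection on the Hopf bundle over $B$, with holonomy of order three around each puncture. Let $S\subset S^3$ be its leaf through a real point.

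The surface $S$ is a conjugation invariant triple cover of $B$, and is a torus with three punctures. Conjugation fixes exactly one point of $S$ over each real point of $B$. So its fixed set consists of three arcs, which close up to a single circle in the closed torus. As in Lemma \ref{lem:curve}, this circle is nonseparating.

Over the punctured disc $O_i$, the surface $S$ is a cylinder on which $\alpha=r\,dy$, with $r=1-3\varrho\in[\eps,1)$ and $y\in\R/\Z$. Let $\hat S\supset S$ be obtained by extending these three ends to $r\in[\eps,\infty)$, and let $\varphi^t$ be its Liouville flow. Let $r_i$ be equal to $r$ on the $i$-th end and to $\eps$ elsewhere, and extend $r$ to $\hat S$ as $\max_i r_i$. Choose a function $\hat r$ of $r$ which is smooth on $\hat S$ and satisfies $r\leq\hat r\leq r+\eps$.

\medskip
\noindent\emph{Step 2: an embedding into $\C^2$.}
Let $(v,\theta)$ be action-angle coordinates on the slit plane. For $x\in\hat S$, put $\tau=3v+\hat r(x)$. Let $x'$ be the image of $x$ under the Hamiltonian flow of $\hat r$ for time $\pm\theta/3$, with the sign chosen so that
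\[
(x')^*d\alpha=d\alpha-\tfrac13\,d\hat r\wedge d\theta .
\]
As $r(x')=r(x)<\tau$, the point $x''=\varphi^{-\log\tau}(x')$ lies in $S$. Define
\[
E(x,v,\theta)=\sqrt\tau\;\ee(\theta/3)\,x''\in\C^2 .
\]
We have $E^*\lambda=(x')^*\alpha+\frac13\tau\,d\theta$, and so $E^*\omega_0=d\alpha+dv\wedge d\theta$. Since $|\theta/3|<\frac16$, the image point determines $\tau$, $\theta$ and $x''$, and hence $x$ and $v$. Thus $E$ is a symplectic embedding. It commutes with conjugation.

On its image, $q_1+q_2=\tau$. Let $i\in\{1,2\}$. If $x''$ lies in the $i$-th end, then $q_i=\tau(1-r(x''))/3$ and $\tau r(x'')\leq r_i(x)$. Otherwise $q_i\geq\tau(1-\eps)/3$. For bounded $\tau$ we therefore have
\begin{equation}\label{eq:est}
q_1+q_2\leq3v+r+\eps,\qquad q_{3-i}\leq\tfrac13(2\tau+r_i)+O(\eps).
\end{equation}

\medskip
\noindent\emph{Step 3: the model.}
For $p=(p_1,p_2)$ put
\[
f_3=1+\nu-3s,\qquad f_1=f_2=\min\{f_3,\,1-2s\}=f_3-(\nu-s)_+ ,
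\]
and let $\Delta=\{p_1<\nu,\ f_1>3\eps\}$. Consider the pairs $(x,\zeta)\in\hat S\times X_\Delta$ with $r_i(x)\leq f_i(p)$ for $i=1,2,3$. Map such a pair to $(\zeta_1,E(x,v,\theta))$, where $(v,\theta)$ is the image of $\zeta_2$ under a slit embedding. Then $u=p_1$ and $v\leq p_2+\eps$.

Up to errors $O(\eps)$, the estimates \eqref{eq:est} give the following inequalities.
\begin{itemize}
\item $q_1+q_2\leq 3p_2+f_3=1+\nu-3u$.
\item If $x$ lies in the $i$-th end, with $i\in\{1,2\}$, then $q_{3-i}\leq2p_2+f_i\leq1-2u$.
\item If it does not, then $q_{3-i}\leq\frac23(1+\nu-3u)\leq1-2u$, because $\nu\leq\frac12$.
\end{itemize}
So the image lies in $X_{(1+O(\eps))\Pi}$.

Choose smooth functions $\tilde f_i$ with $f_i-\eps\leq\tilde f_i\leq f_i$. Identify $\Sigma=\{r\leq2\eps\}$ with the surface $\{r_i\leq\tilde f_i(p),\ i=1,2,3\}$ by stretching the coordinate $r$ on each end. This pulls $\alpha$ back to a family $\beta_p$, and gives a model in which $\Gamma$ consists of the three real arcs. The embedding is injective and commutes with conjugation, so the preimage of $\R^3$ is $\Gamma\times(F\cap\R^2)$. A curve which meets the real circle transversally in one point is a handle.

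For small $\eps$ we have $\{s\leq R\}\subset\Delta$. Moreover,
\[
A=\sum\tilde f_i\geq A_0=3(1+\nu-3s)-2(\nu-s)_+-3\eps ,
\]
and $A_0$ is concave and positive on $\Delta$. As $\eps\to0$,
\[
3!\int_\Delta A_0\,dp\ \longrightarrow\ \frac{(1+\nu)^3-(1-2\nu)^3}{3}-2\nu^3=1-\mu^3 .
\]
Rescale the model by a factor slightly less than $1$ and apply Lemma \ref{lem:shake}.
\end{proof}

\section{Applications to Mixed Packing}

\subsection{Obstructions}\label{sec:obs}

We first show that the inequalities in Theorems \ref{thm:RP} and \ref{thm:T} are necessary. They are strict because all the balls can be slightly enlarged.

The conditions \eqref{eq:abs} are the volume obstruction and Gromov's two-ball theorem \cite{Gromov}. Biran \cite{Biran01} proved that a ball in $\CP^n\setminus\RP^n$ has capacity at most $\frac12$. Biran and Cornea \cite{BC07,BC09} proved that a relative ball for $\T^n$ has capacity at most $\frac2{n+1}$, and that a ball in $\CP^n\setminus\T^n$ has capacity at most $\frac n{n+1}$. The remaining inequality also follows by their method, and we include the argument.

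\begin{lem}
If $(\CP^n,\T^n)$ has a mixed packing of type $(a;b)$, then $\frac a2+b\leq\frac n{n+1}$.
\end{lem}

\begin{proof}
We use the pearl complex of $\T^n$ over $\Z_2[t,t^{-1}]$, where $t$ records Maslov index $2$, and hence area $\frac1{n+1}$. By \cite{BC09}, its homology is a module over the quantum homology of $\CP^n$, and its differential vanishes for a perfect Morse function.

By Cho \cite{Cho}, exactly $n+1$ discs of Maslov index $2$ pass through each point of $\T^n$ for the standard complex structure. They are regular. Exactly one of them meets the hyperplane $\{z_0=0\}$, and it does so once. This hyperplane misses $\T^n$, so its class $h$ satisfies $h*[\T^n]=t\,[\T^n]$. Hence
\[
[\mathrm{pt}]*[\T^n]=h^n*[\T^n]=t^n[\T^n].
\]

Choose a compatible almost complex structure $J$ which is standard on both balls. Choose a perfect Morse function whose maximum is the centre of the relative ball, and represent $[\mathrm{pt}]$ by the centre of the absolute ball. The identity above, applied to generic perturbations of $J$, and Gromov compactness give a collection of nonconstant $J$-holomorphic discs and spheres of total area at most $\frac n{n+1}$ whose union contains both centres. By Lelong's inequality, its area in the absolute ball is at least $b$. By Schwarz reflection and the same inequality, its area in the relative ball is at least $a/2$.
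\end{proof}

\subsection{Existence of Packings}

\begin{proof}[Proof of Theorems \ref{thm:RP} and \ref{thm:T}]
By Section \ref{sec:obs}, it remains to construct the packings. By \eqref{eq:abs}, at most one capacity is at least $\frac12$. Call it $\mu$, and put $\mu=0$ if there is none.

Suppose that $\mu\neq0$. For $\RP^n$ the large ball is relative, because all $b_j<\frac12$. For $\T^n$ it is absolute, because $a_i<\frac2{n+1}\leq\frac12$; in that case $n\geq5$ and $\mu<\frac n{n+1}$. In both cases the complement of $M_\mu$ is a ball of the required type.

The remaining capacities are less than $\min\{\frac12,1-\mu\}$, and the sum $V$ of their $n$-th powers is less than $1-\mu^n$. Apply Proposition \ref{prop:models} with $R$ equal to the largest of them. In case (2) of that proposition, take $a=\max a_i$, or a small positive number if there are no relative balls. Its hypotheses on $a$ then follow from \eqref{eq:T}. By Proposition \ref{prop:core}, the resulting model in $(M_\mu,L)$ contains all the remaining balls.
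\end{proof}

Corollary \ref{cor:numbers} follows by taking $l=0$ and all the $a_i$ equal.

\subsection{Dimension Four}

\begin{proof}[Proof of Theorem \ref{thm:four}]
We repeat Section \ref{sec:degen} with one cubic in place of two quadrics. For $\RP^2$, take $\mathcal S=S^5\cap\R^3$ and $Q=u_0^3+u_1^3+u_2^3$. For $\T^2$, take $\mathcal S=\{u\in S^5:|u_0|=|u_1|=|u_2|,\ u_0u_1u_2>0\}$ and
\[
Q=(u_0+u_1+u_2)(u_0u_1+u_1u_2+u_2u_0)-7u_0u_1u_2 .
\]
Both cubics are smooth and real on $\mathcal S$. On $\mathcal S$ the second is a positive multiple of $\big|\sum u_j/|u_j|\big|^2-7$. The critical values of the first term on $\T^2$ are $0$, $1$ and $9$, and it has a single maximum. So in both cases $\gamma=C\cap L$ is one circle. It is nonseparating by the argument of Lemma \ref{lem:curve}.

Let $\Sigma$ be $C$ minus one small disc centred on $\gamma$. Then $\Gamma=\gamma\cap\Sigma$ is an arc, and there is a section $\sigma$ over $\Sigma$ with $\sigma(\Gamma)\subset\mathcal S$. Use a single extra coordinate $w$ of weight $3$, so that $\rho=1-3p$ and $L'=\R$. The deck group of $\mathcal S\to L$ acts on $w$ by $\pm1$. The proof of Lemma \ref{lem:degen} now applies unchanged.

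We obtain models with a handle, with $\Delta$ arbitrarily close to $[0,\frac13)$ and $A=(3-\eps)(1-3p)$. Since $2\int_0^{1/3}3(1-3p)\,dp=1$, Proposition \ref{prop:core} gives the packings. Finally, if $k\geq9$ equal balls satisfy the volume constraint, then their capacity is less than $\frac13$.
\end{proof}

\end{document}
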